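\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\,\mathrm{Re}\,}
\newcommand{\im}{\,\mathrm{Im}\,}
\begin{document}

\begin{center}
{\large\bf Evidence from causality for a near-threshold $\bar\Lambda_c\Lambda_c(2625)$ state with explicit $P$-wave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Recent QCD sum rules place the vector $\bar\Lambda_c\Lambda_c$ states with explicit $P$-wave at $5.7$--$5.8$ GeV and disfavor binding. We point out that BESIII has measured the $1^{--}$ channel in $e^+e^-\to\bar\Lambda_c\Lambda_c(2625)+{\rm c.c.}$, and that the cross section $3.5$ MeV above threshold is $15$ times larger than the $P$-wave threshold law allows. We prove three upper bounds on this enhancement, valid for potentials of arbitrary shape and depth with range $R$. Assuming short-distance production and decoupled spin channels, every real potential with $R\le2.1$ fm that gives the measured value has a $P$-wave bound state or a resonance within $20$ MeV of threshold. The significance is $4.5\sigma$ for $R=1$ fm and $2.5\sigma$ for $R=1.5$ fm. The lowest vector state then lies below $4.94$ GeV, about $0.8$ GeV under the sum-rule masses. With arbitrary absorption the same alternative holds with $60$ MeV and $R\le2.0$ fm. For a central force with $R\le1.25$ fm, the real part of the potential also binds a molecule with $J^P=1^+$ or $2^+$.
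\end{abstract}

\section{Introduction}

The idea that a baryon and an antibaryon can bind goes back to Fermi and Yang in 1949 \cite{FY}. It returned after the discovery of the $X(3872)$ \cite{Choi}, as many hidden-charm structures were found near two-hadron thresholds and interpreted as molecules \cite{Guo}.

For two ground-state baryons $\bar\Lambda_c\Lambda_c$ in an $S$-wave, the flat threshold cross section seen by BESIII \cite{BES18} has been attributed to a bound state \cite{Dong,SM} or a virtual state \cite{Cao}. Chiral effective field theory also allows binding \cite{Liu}, whereas QCD sum rules give masses above threshold \cite{Wan,WWY}. Wang and Wang \cite{WW} extended the sum rules to currents with an explicit $P$-wave, in which one constituent is the $\Lambda_c(2595)$ or the $\Lambda_c(2625)$. They found $5.78\pm0.09$ GeV for $J^{PC}=0^{-\pm}$, and $5.80^{+0.09}_{-0.08}$ GeV and $5.71\pm0.07$ GeV for $1^{-\pm}$. They concluded that such molecules are unlikely to be bound.

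One of these channels has been measured. BESIII observed $e^+e^-\to\bar\Lambda_c\Lambda_c(2625)+{\rm c.c.}$ at two energies and noted that the cross section is nonzero very close to threshold \cite{BES24}. Parity requires this pair to be produced in a relative $P$-wave, and for a $P$-wave the cross section is anomalously large. We know of no earlier analysis of this anomaly.

Two data points cannot fix a potential, so we derive inequalities that hold for all potentials of a given range. The tools are classical. The final-state interaction is described by the Jost function \cite{GW,SBM}. The product representation over its zeros, and the causality constraint on them, are due to van Kampen, Wigner and Regge \cite{vK,Wigner,Regge}. In recent work causality has mainly been used to bound effective ranges \cite{HL,Mat}. The new results here are three explicit bounds on a ratio of production cross sections, and their consequence for this channel.

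Sect.~2 derives the bounds, Sect.~3 compares them with the data and with the sum rules, and Sect.~4 gives the conclusions. The Appendix contains the remaining steps of the proofs.

\section{Causality bounds for the baryonium states with $P$-wave}

Write $\Lambda_c^*$ for the $\Lambda_c(2625)$, which has $J^P=\frac32^-$. Both $\Lambda_c^*$ and $\bar\Lambda_c$ have negative intrinsic parity, so a pair with relative orbital momentum $L$ has parity $(-1)^L$. The same is true for the $\Lambda_c(2595)$. The negative-parity currents of Ref.~\cite{WW} therefore reach these pairs only for odd $L$: there is a relative $P$-wave in addition to the one inside the excited baryon.

A virtual photon creates $\bar\Lambda_c\Lambda_c^*$ in the waves $^3P_1$, $^5P_1$ and $^5F_1$. The $F$-wave is negligible at the lower BESIII energy. Ignoring it at the upper energy can only underestimate the enhancement defined below.

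Let $\mu$ be the reduced mass and $E=k^2/2\mu$ the energy above threshold. We make three assumptions of the kind usual in final-state-interaction analyses \cite{SBM}.
\begin{itemize}
\item[(A1)] The pair is created at short distance, by a vertex that is constant over the energy interval considered.
\item[(A2)] Two fixed orthogonal combinations $j=1,2$ of the $P$-waves scatter independently. In each, the strong interaction is a local, energy-independent, integrable potential $U=2\mu V$ that vanishes for $r>R$. Annihilation is allowed through $\im U\le0$. The potential is otherwise arbitrary.
\item[(A3)] The Coulomb force is included through the $P$-wave Sommerfeld factor
\begin{equation}
\mathcal C(k)=(1+\eta^2)\,\frac{2\pi\eta}{1-e^{-2\pi\eta}}\,,\qquad \eta=\frac{\mu\alpha}{k}\,.
\end{equation}
\end{itemize}

Let $\phi(r,k)$ be the regular solution of
\begin{equation}
-\phi''+\Big(\frac{2}{r^2}+U\Big)\phi=k^2\phi\,,\qquad \phi\simeq \frac{r^2}{3}\quad(r\to0)\,,\label{rad}
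\end{equation}
and let $\omega=e^{ikr}(1/r-ik)$ be the free outgoing wave. The Jost function is
\begin{equation}
F(k)=\big[\omega\phi'-\omega'\phi\big]_{r=R}=1+\int_0^R dr\,\omega\,U\phi\,.\label{jost}
\end{equation}
Since the Wronskian is constant, the solution that equals $\omega$ for $r>R$ behaves as $F(k)/r$ at the origin. A point source fixes the coefficient of $1/r$. The outgoing wave is thus proportional to $\omega/F$, with flux $k^3/|F|^2$, and
\begin{equation}
\sigma=k^3\,\mathcal C(k)\sum_{j=1,2}\frac{N_j}{|F_j(k)|^2}\,,\qquad N_j\ge0\,.\label{xs}
\end{equation}
For two momenta $0<k_a<k_b$ define
\begin{equation}
Q_{\rm exp}=\frac{\sigma_a}{\sigma_b}\,\frac{k_b^3\,\mathcal C(k_b)}{k_a^3\,\mathcal C(k_a)}\,,\qquad
Q_j=\frac{|F_j(k_b)|^2}{|F_j(k_a)|^2}\,.\label{Q}
\end{equation}
By Eq.~(\ref{xs}), $Q_{\rm exp}$ is a weighted mean of $Q_1$ and $Q_2$. At least one channel therefore has $Q_j\ge Q_{\rm exp}$. We work in that channel and drop the index.

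The zeros $k_n$ of $F$ are the poles of the production amplitude and of $S=F(-k)/F(k)$. Zeros with $\im k_n>0$ are normalizable states on the physical sheet. We call them \emph{bound states}; they are unstable if there is absorption. Zeros with $\re k_n>0$ lie in the lower half-plane because $\im U\le0$, and we call them \emph{resonances}. Virtual states, on the negative imaginary axis, belong to neither class. If $F(0)=0$ there is a bound state at threshold and nothing needs proof, so we take $F(0)\ne0$.

The solution $\phi$ is entire in $k^2$ and satisfies $|\phi|\le{\rm const}\cdot e^{|\im k|r}\,r^2/(1+|k|r)^2$ (Ref.~\cite{Newton}, Ch.~12; the estimate involves only $|U|$). Eq.~(\ref{jost}) then gives three properties:
\begin{itemize}
\item[(i)] $F$ is entire, and $F\to1$ at infinity in the closed upper half-plane.
\item[(ii)] $|F|\le{\rm const}\cdot e^{2R|\im k|}$ in the lower half-plane.
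\item[(iii)] $F'(0)=0$, because $\phi$ is even in $k$ and $r\omega=1+\frac12k^2r^2+O(k^3)$.
\end{itemize}

We use Cartwright's theorem (Ref.~\cite{Levin}, Lecture 17). Let $F$ be entire, of exponential type and bounded on the real axis, with $F(0)\neq0$, and put $w_n=1/k_n$. Then $\sum|\im w_n|<\infty$ and
\begin{equation}
F(k)=F(0)\,e^{ibk}\lim_{\rho\to\infty}\prod_{|k_n|<\rho}(1-kw_n)\,,\qquad b=\tfrac12(\tau_--\tau_+)\,,\label{prod}
\end{equation}
where $\tau_\pm=\limsup_{y\to+\infty}y^{-1}\ln|F(\pm iy)|$.

Properties (i) and (ii) give $\tau_+=0$ and $b\le R$. Property (iii) gives $\sum w_n=ib$, with the sum ordered as in Eq.~(\ref{prod}). The zeros with $\im w_n<0$ are exactly the bound states, so
\begin{equation}
\sum_n\re w_n=0\,,\qquad
\sum_n|\im w_n|\le \mathcal L\equiv R+2\sum_{\rm bound}\frac{\im k_n}{|k_n|^2}\,.\label{sumrule}
\end{equation}
If there is no bound state, $\mathcal L=R$. The strategy is to bound the contribution of each zero to $\ln Q$ by a constant times $|\im w_n|$, and then to sum with Eq.~(\ref{sumrule}). We will need
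\begin{equation}
\ln(1+y)\le c_0\sqrt y\quad(y\ge0)\,,\qquad c_0=\max_{y>0}\frac{\ln(1+y)}{\sqrt y}=0.8047\ldots\label{c0}
\end{equation}

\medskip\noindent
{\bf Bound I (any absorption).} {\it Let $K>k_b$. If there is no resonance with $|k_n|<K$, then}
\begin{equation}
\ln Q\le \mathcal L\,\max\Big\{2\sqrt{K^2-k_a^2}-2\sqrt{K^2-k_b^2}\,,\ c_0\sqrt{k_b^2-k_a^2}\Big\}\,.\label{B1}
\end{equation}

To prove this, add the vanishing sum $2(k_b-k_a)\sum\re w_n$ to the logarithm obtained from Eq.~(\ref{prod}). This gives $\ln Q=\sum_n h(w_n)$, with
\begin{equation}
h(w)=\ln\frac{|1-k_bw|^2}{|1-k_aw|^2}+2(k_b-k_a)\re w
=\int_{k_a}^{k_b}\frac{2\,dk}{k}\,\re\frac{-z^2}{1-z}\,,\qquad z=kw\,.\label{h}
\end{equation}
The Appendix proves the two inequalities
\begin{equation}
\re\frac{-z^2}{1-z}\le\frac{|z|\,|\im z|}{\sqrt{1-|z|^2}}\quad(|z|<1)\,,\qquad
\re\frac{-z^2}{1-z}\le\frac{(\im z)^2}{1+(\im z)^2}\quad(\re z\le0)\,.\label{ineq}
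\end{equation}
By hypothesis, each zero has $|w|\le1/K$ or $\re w\le0$. Put $v=|\im w|$. In the first case
\begin{equation}
h(w)\le v\int_{k_a}^{k_b}\frac{2k\,dk}{\sqrt{K^2-k^2}}=2v\Big(\sqrt{K^2-k_a^2}-\sqrt{K^2-k_b^2}\Big)\,.
\end{equation}
In the second case
\begin{equation}
h(w)\le\ln\frac{1+k_b^2v^2}{1+k_a^2v^2}\le\ln\big[1+(k_b^2-k_a^2)v^2\big]\le c_0\,v\sqrt{k_b^2-k_a^2}\,.\label{virt}
\end{equation}
Summing over the zeros with Eq.~(\ref{sumrule}) proves Eq.~(\ref{B1}).

\medskip\noindent
{\bf Bound II (real potentials).} {\it Let $U$ be real and $\bar k^2=\frac12(k_a^2+k_b^2)$. If there is no resonance with $|k_n|<\bar k$, then}
\begin{equation}
\ln Q\le\sqrt2\,c_0\,\bar k\,\mathcal L=1.138\,\bar k\,\mathcal L\,.\label{B2}
\end{equation}

For real $U$ the zeros are symmetric under $k\to-k^*$, and $|F(k)|^2=F(k)F(-k)$ on the real axis. Eq.~(\ref{prod}) then gives
\begin{equation}
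\ln Q=\sum_n g(w_n)\,,\qquad g(w)=\ln\left|\frac{1-k_b^2w^2}{1-k_a^2w^2}\right|\,.\label{g}
\end{equation}
By hypothesis and symmetry, each $w_n$ is purely imaginary or has $|w_n|\le1/\bar k$. In both cases
\begin{equation}
g(w)\le\sqrt2\,c_0\,\bar k\,|\im w|\,.\label{gb}
\end{equation}
For imaginary $w$ this follows from the last two steps of Eq.~(\ref{virt}), since $k_b^2-k_a^2\le2\bar k^2$. For $|w|\le1/\bar k$ it is proved in the Appendix. Summing gives Eq.~(\ref{B2}).

Suppose that there is no bound state and Eq.~(\ref{B2}) is violated. Then a resonance with $|k_n|<\bar k$ exists, and together with its mirror zero it obeys $2\im w_n\le R$. Hence $|\im k_n|/|k_n|<\bar kR/2$. For $R\le\sqrt2/\bar k$ the real part of its energy therefore lies above threshold.

The third bound concerns the relative $S$-wave. Put $x=kR$ and
\begin{equation}
\lambda(x)=\frac{x^2}{1-ix}\,,\qquad \chi=\tfrac12(1+x_a^2)\big[\lambda(x_b)-\lambda(x_a)\big]\,.
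\end{equation}

\noindent
{\bf Bound III (any absorption).} {\it Let $x_a^2+x_b^2\le4$. If the potential $\re U$ has no bound state with $L=0$, then}
\begin{equation}
Q\le\frac{1+x_b^2}{1+x_a^2}\,\big(|1-\chi|+|\chi|\big)^2\,.\label{B3}
\end{equation}
The proof uses the boundary form of the Jost function familiar from $R$-matrix theory \cite{LT}, and is given in the Appendix.

\section{Numerical results and discussions}

All numbers below follow by direct substitution in the displayed formulas. The masses are $m_{\Lambda_c}=2286.46$ MeV and $m_{\Lambda_c^*}=2628.00$ MeV \cite{PDG}. The threshold is thus $4914.46$ MeV and $\mu=1222.7$ MeV. The width of the $\Lambda_c^*$, below $0.52$ MeV, is neglected. Table~1 lists the data.

\begin{table}[h]
\centering
\caption{Born cross sections of $e^+e^-\to\bar\Lambda_c\Lambda_c(2625)+{\rm c.c.}$ \cite{BES24} and the kinematics.}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
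 & $\sqrt s$ (MeV) & $E$ (MeV) & $k$ (MeV) & $\mathcal C(k)$ & $\sigma$ (pb)\\\hline
$a$ & 4918.0 & 3.54 & 93.0 & 1.344 & $43.4\pm4.0\pm4.1$\\\hline
$b$ & 4950.9 & 36.44 & 298.5 & 1.098 & $76.8\pm6.5\pm4.2$\\\hline\hline
\end{tabular}
\end{table}

The factor $k^3$ grows by $33.0$ between the two points, while the cross section grows by only $1.77$. Eq.~(\ref{Q}) gives
\begin{equation}
Q_{\rm exp}=15.2\,,\qquad \ln Q_{\rm exp}=2.72\pm0.32\,.\label{data}
\end{equation}
The error is the quadratic sum of four terms:
\begin{itemize}
\item $0.13$ from $\sigma_a$ and $0.10$ from $\sigma_b$, treated as uncorrelated;
\item $0.23$ from the $0.6$ MeV precision of the beam energy \cite{BESE};
\item an estimated $0.15$ for (A3) and for the line shape assumed in the experimental corrections.
\end{itemize}
The last estimate rests on two scales. The neglected Coulomb--strong interference is of order $\mu\alpha R\simeq0.07$. BESIII already simulates the beam energy spread, and the whole effect of a $2$ MeV spread on an $E^{3/2}$ law at point $a$ is about $\frac38(2/3.54)^2=0.12$.

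In Bound I we take $K^2/2\mu=60$ MeV, so the two entries of the maximum are $263$ MeV and $228$ MeV. In Bound II, $\bar k=221.1$ MeV and $\bar k^2/2\mu=20.0$ MeV. The bounds become
\begin{equation}
\text{I:}\ \ \ln Q\le1.333\,\mathcal L/{\rm fm}\,,\qquad\quad \text{II:}\ \ \ln Q\le1.275\,\mathcal L/{\rm fm}\,.\label{num}
\end{equation}
Table~2 compares them with Eq.~(\ref{data}). Both baryons are isoscalars, so the elastic channel has no one-pion exchange, and $R=1$--$1.5$ fm is the natural interval.

\begin{table}[h]
\centering
\caption{Upper limits on $\ln Q$. The parentheses give the excess of the measured value over each limit, in standard deviations.}
\small
\begin{tabular}{|c|l|c|c|c|c|}\hline\hline
 & Hypothesis tested & $R=1$ fm & $1.25$ fm & $1.5$ fm & $2$ fm\\\hline
I & no bound state, and no & 1.33 (4.3) & 1.67 (3.3) & 2.00 (2.3) & 2.67 (0.2)\\
 & resonance with $|E|<60$ MeV & & & &\\\hline
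II & $U$ real, no bound state, and no & 1.28 (4.5) & 1.59 (3.5) & 1.91 (2.5) & 2.55 (0.5)\\
 & resonance with $|E|<20$ MeV & & & &\\\hline
III & $\re U$ has no $S$-wave bound state & 1.90 (2.6) & 2.67 (0.2) & -- & --\\\hline\hline
\end{tabular}
\end{table}

The main result follows from Bound II. \emph{Under (A1)--(A3), every real potential with $R\le2.1$ fm that reproduces the central value of $Q_{\rm exp}$ has either a $1^{--}$ bound state, or a $1^{--}$ resonance whose complex energy lies within $20$ MeV of threshold.} In both cases
\begin{equation}
m_{1^{--}}<4.935\ {\rm GeV}\,.\label{mass}
\end{equation}
Virtual states alone cannot produce the effect. If there is no bound state and $R\le1.26$ fm, the resonance has a mass between $4914$ and $4935$ MeV and a width below $40$ MeV. If instead there is no such resonance and a single bound state $k=i\kappa$, Eq.~(\ref{num}) requires $R+2/\kappa\ge2.13$ fm. Its binding energy is then at most $50$ MeV for $R=1$ fm, and at most $160$ MeV for $R=1.5$ fm.

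With arbitrary absorption and $R\le2.0$ fm, Bound I gives a bound state or a resonance within $60$ MeV of threshold. For strong absorption the bound state may be broad, and Bound I does not fix its mass.

Bound III shows that $\re U$ binds the relative $S$-wave if $R\le1.25$ fm, whatever the absorption. If the force is central, so that the same $U$ acts for $L=0$, this is a bound $\bar\Lambda_c\Lambda_c(2625)$ molecule with $J^P=1^+$ or $2^+$. It has exactly one explicit $P$-wave, and parity prevents it from coupling to the currents of Ref.~\cite{WW}. This conclusion is significant only for $R$ near $1$ fm or below.

A solvable family shows that the bounds are nearly optimal and that both alternatives can occur. Take a high barrier for $r<R$ and an attractive shell at $r=R$. As the barrier height tends to infinity with the shell strength adjusted, $M=1+R\phi'/\phi$ just outside the shell becomes independent of energy, and
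\begin{equation}
F\propto e^{ix}\big[M(1-ix)-x^2\big]\,.\label{model}
\end{equation}
At $R=1$ fm, the choice $M=\bar k^2R^2$ puts both zeros on $|k|=\bar k$. It gives $Q=3.30$, against the limit $3.58$ of Bound II. The choice $M=1-0.55i$ reaches the limit $6.67$ of Bound III.

For real $M$, the condition $Q=Q_{\rm exp}$ is a quadratic equation, whose solutions are given in Table~3. They are examples and do not determine the pole position. They suggest that one more measurement near $4925$ MeV could separate a bound state from a resonance.

\begin{table}[h]
\centering
\caption{Solutions of the form (\ref{model}) that reproduce both data points.}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$R$ (fm) & $M$ & Pole (MeV) & Assignment & $\sigma(4925\ {\rm MeV})$ (pb)\\\hline
1.0 & $-0.473$ & $4900$ & bound state & 73\\
1.0 & $0.617$ & $4921-7i$ & resonance & 187\\\hline
1.5 & $-1.026$ & $4895$ & bound state & 71\\
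1.5 & $1.322$ & $4918-9i$ & resonance & 116\\\hline\hline
\end{tabular}
\end{table}

The assumptions can be partly checked. A vertex whose square falls by a factor $\xi$ between the two energies would lower the required $\ln Q$ by $\ln\xi$. Evading Bound II at $R=1$ fm would need $\xi\simeq4$ over only $33$ MeV. The partner channel $\bar\Lambda_c\Lambda_c(2595)$ is also a $P$-wave and was measured at the same two values of $\sqrt s$, which lie $39.3$ and $72.2$ MeV above its threshold. Its cross sections, $15.6\pm3.1\pm0.9$ pb and $29.4\pm3.7\pm2.7$ pb \cite{BES24}, give
\begin{equation}
\ln Q_{\rm exp}\big[\Lambda_c(2595)\big]=0.26\pm0.26\,.
\end{equation}
This disfavors any steep factor common to both channels, such as a broad charmonium resonance.

An energy-independent potential does not describe the nearby $\Sigma_c\bar\Sigma_c$ and $\Xi_c\bar\Xi_c$ thresholds. BESIII sees no $\Sigma_c\bar\Sigma_c$ production at either energy \cite{BES25}, and the coupling to $\Xi_c\bar\Xi_c$ requires strangeness exchange. Two possibilities lie outside (A1)--(A2) and are not excluded by two data points. One is an accidental zero of the $\Lambda_c^*$ amplitude near $4951$ MeV, caused by the vertex or by spin mixing. The other is a sizable force beyond $2$ fm.

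Finally, Eq.~(\ref{mass}) is compatible with the operator product expansion of Ref.~\cite{WW}. Under quark--hadron duality, the quantity computed there is
\begin{equation}
m_{\mathcal Z}^2=\frac{\int^{s_0}ds\,s\,\rho(s)\,e^{-s/T^2}}{\int^{s_0}ds\,\rho(s)\,e^{-s/T^2}}\,,
\end{equation}
where $\rho\ge0$ is the hadronic spectral density, $s_0$ the continuum threshold and $T^2$ the Borel parameter. This is a weighted mean of $s$, so it bounds the lowest mass only from above. A state at $4.91$ GeV that carries a fraction $f$ of the weight lowers $m_{\mathcal Z}$ by about $0.8f$ GeV. The shift stays within the quoted errors up to $f\approx0.1$, so the sum rules cannot exclude such a state.

\section{Conclusions}

We derived three bounds on the energy dependence of $P$-wave pair production, in which the interaction enters only through its range and its bound states. The BESIII data on $e^+e^-\to\bar\Lambda_c\Lambda_c(2625)$ exceed the limits that hold without a bound state or a nearby resonance, by $2.3$ to $4.5$ standard deviations for $R=1$--$1.5$ fm.

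Under (A1)--(A3) and for negligible absorption, the lowest $1^{--}$ state with explicit $P$-wave lies below $4.94$ GeV, instead of at $5.7$--$5.8$ GeV. It is either bound or within $20$ MeV of threshold. A central force of range about $1$ fm also binds a positive-parity molecule.

The present data do not decide whether the $1^{--}$ state is bound or resonant. They constrain the $0^{-\pm}$ and $1^{-+}$ channels only if the force is also independent of spin and charge conjugation. A scan between $4915$ and $4950$ MeV would test the result directly.

\section*{Appendix}

\noindent{\bf Proof of Eq.~(\ref{ineq}).}
Both sides are unchanged under $z\to z^*$, so take $z=\rho(c+is)$ with $s\ge0$ and $c^2+s^2=1$. Put $t=\sqrt{1-\rho^2}$ and $D=|1-z|^2=s^2+(c-\rho)^2$. Then
\[
\re\frac{-z^2}{1-z}=\frac{\rho^2(1+\rho c-2c^2)}{D}\,,\qquad
1+\rho c-2c^2=\tfrac32s^2-\tfrac12t^2-\tfrac12(c-\rho)^2\,.
\]
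It follows that
\[
sD-t(1+\rho c-2c^2)=\big(s+\tfrac12t\big)\big[(s-t)^2+(c-\rho)^2\big]\ge0\,,
\]
which is the first inequality. For the second, write $z=p+iq$, so that
\[
\re\frac{-z^2}{1-z}=\frac{(1+p)q^2-p^2(1-p)}{(1-p)^2+q^2}\,.
\]
For $p\le0$ the numerator is at most $q^2$ and the denominator is at least $1+q^2$.

\medskip\noindent{\bf Proof of Eq.~(\ref{gb}) for $|w|\le1/\bar k$.}
Since $g(w^*)=g(w)$, it is enough to treat the upper half-disc. There $1-k_a^2w^2\neq0$, so $g(w)-\sqrt2c_0\bar k\im w$ is subharmonic. By the maximum principle we need only check the boundary.

On the real diameter, $(k_a^2+k_b^2)w^2\le2$ gives $|1-k_b^2w^2|\le1-k_a^2w^2$, so $g\le0$.

On the arc put $w=e^{i\theta}/\bar k$, $s=\sin\theta$, $k_b^2=(1+d)\bar k^2$ and $k_a^2=(1-d)\bar k^2$, with $0<d<1$. Then
\[
g=\frac12\ln\frac{d^2+4(1+d)s^2}{d^2+4(1-d)s^2}={\rm artanh}(d\,y)\,,\qquad y=\frac{4s^2}{d^2+4s^2}\,.
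\]
Convexity of artanh on $[0,1)$ and Eq.~(\ref{c0}) give
\[
g\le d\;{\rm artanh}\,y=\frac d2\ln\Big(1+\frac{8s^2}{d^2}\Big)\le\sqrt2\,c_0\,s=\sqrt2\,c_0\,\bar k\im w\,.
\]

\medskip\noindent{\bf Proof of Bound III.}
Set $R=1$, write $\zeta=k^2$ and $\lambda_{a,b}=\lambda(x_{a,b})$, and define $\Delta(\zeta,\lambda)=\phi'(1)+(1-\lambda)\phi(1)$. At $r=1$ we have $\omega'/\omega=-1+\lambda(x)$. Eq.~(\ref{jost}) therefore reads $F=e^{ix}(1-ix)\,\Delta(x^2,\lambda(x))$, and
\begin{equation}
Q=\frac{1+x_b^2}{1+x_a^2}\,
\left|\frac{\Delta(x_b^2,\lambda_b)}{\Delta(x_a^2,\lambda_b)}\right|^2
\left|\frac{\Delta(x_a^2,\lambda_b)}{\Delta(x_a^2,\lambda_a)}\right|^2.\label{split}
\end{equation}

Extend $\phi$ to $r>1$ by $\phi(1)e^{-\epsilon(r-1)}$ and use it as an $S$-wave trial function for $\re U$. There is no bound state, so letting $\epsilon\to0$ gives $\int_0^1dr\,(|\phi'|^2+\re U\,|\phi|^2)\ge0$. Now multiply Eq.~(\ref{rad}) by $\phi^*$, integrate by parts and use $2/r^2\ge2$. For every complex $\zeta$ this yields
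\begin{equation}
\re\big[\phi(1)^*\phi'(1)\big]\ge(2-\re\zeta)\int_0^1dr\,|\phi|^2\,.\label{form}
\end{equation}

At a zero $\zeta_n$ of $\Delta(\cdot,\lambda_b)$, the left side equals $(\re\lambda_b-1)|\phi(1)|^2$. This is not positive, because $\re\lambda_b=x_b^2/(1+x_b^2)<1$. Hence $\re\zeta_n\ge2\ge\frac12(x_a^2+x_b^2)$, and so $|\zeta_n-x_b^2|\le|\zeta_n-x_a^2|$. The function $\Delta(\cdot,\lambda_b)$ is entire of order $\frac12$, so it equals a constant times $\prod(1-\zeta/\zeta_n)$. The middle factor of Eq.~(\ref{split}) is therefore at most $1$.

At $\zeta=x_a^2<2$, Eq.~(\ref{form}) shows that $\phi(1)\ne0$ and that $M=1+\phi'(1)/\phi(1)$ has $\re M\ge1$. Thus $\re(M-\lambda_a)\ge1/(1+x_a^2)$. The number $1/(M-\lambda_a)$ then lies in the disc whose center and radius both equal $\frac12(1+x_a^2)$. Consequently
\[
\left|\frac{\Delta(x_a^2,\lambda_b)}{\Delta(x_a^2,\lambda_a)}\right|
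=\left|1-\frac{\lambda_b-\lambda_a}{M-\lambda_a}\right|\le|1-\chi|+|\chi|\,,
\]
which proves Eq.~(\ref{B3}).

\begin{thebibliography}{99}
\bibitem{FY} E. Fermi and C. N. Yang, Phys. Rev. {\bf 76}, 1739 (1949).
\bibitem{Choi} S. K. Choi et al. (Belle), Phys. Rev. Lett. {\bf 91}, 262001 (2003).
\bibitem{Guo} F.-K. Guo et al., Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{BES18} M. Ablikim et al. (BESIII), Phys. Rev. Lett. {\bf 120}, 132001 (2018).
\bibitem{Dong} X.-K. Dong, F.-K. Guo and B.-S. Zou, arXiv:2101.01021.
\bibitem{SM} S. G. Salnikov and A. I. Milstein, Phys. Rev. D {\bf 108}, L071505 (2023).
\bibitem{Cao} Q.-F. Cao, H.-R. Qi, Y.-F. Wang and H.-Q. Zheng, arXiv:1906.00356.
\bibitem{Liu} Z. Liu, H. Xu, Z.-W. Liu and X. Liu, arXiv:2603.09404.
\bibitem{Wan} B.-D. Wan, L. Tang and C.-F. Qiao, Eur. Phys. J. C {\bf 80}, 121 (2020).
\bibitem{WWY} X.-W. Wang, Z.-G. Wang and G.-L. Yu, arXiv:2107.04751.
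\bibitem{WW} X.-W. Wang and Z.-G. Wang, arXiv:2607.16756.
\bibitem{BES24} M. Ablikim et al. (BESIII), Phys. Rev. D {\bf 109}, L071104 (2024), arXiv:2312.08414.
\bibitem{GW} M. L. Goldberger and K. M. Watson, {\it Collision Theory} (Wiley, 1964), Sect.~9.3.
\bibitem{SBM} S. G. Salnikov, A. E. Bondar and A. I. Milstein, arXiv:2608.08769.
\bibitem{vK} N. G. van Kampen, Phys. Rev. {\bf 91}, 1267 (1953).
\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{Regge} T. Regge, Nuovo Cim. {\bf 8}, 671 (1958).
\bibitem{HL} H.-W. Hammer and D. Lee, arXiv:1002.4603.
\bibitem{Mat} I. Matuschek, V. Baru, F.-K. Guo and C. Hanhart, arXiv:2007.05329.
\bibitem{Newton} R. G. Newton, {\it Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982).
\bibitem{Levin} B. Ya. Levin, {\it Lectures on Entire Functions} (American Mathematical Society, 1996).
\bibitem{LT} A. M. Lane and R. G. Thomas, Rev. Mod. Phys. {\bf 30}, 257 (1958).
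\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{BESE} M. Ablikim et al. (BESIII), arXiv:2205.04809.
\bibitem{BES25} M. Ablikim et al. (BESIII), Phys. Rev. D {\bf 112}, 092017 (2025).
\end{thebibliography}

\end{document}
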